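\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tg}{\operatorname{tg}}

\begin{document}

\title{Nearly extremal thrackles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \emph{thrackle}, any two edges have exactly one point in common, which is either an endvertex or a crossing. Cairns and Nikolayevsky proved that a connected graph with $n$ vertices thrackled on the orientable surface $S_g$ has at most $2n+4g-2$ edges. Hern\'andez-V\'elez, Kyn\v{c}l, and Salazar constructed examples with $2n+2g-8$ edges. We close this gap up to an absolute additive constant: for every $g\ge1$, arbitrarily large connected graphs with $2n+4g-O(1)$ edges can be thrackled on $S_g$. On the nonorientable surface $N_g$ we raise the lower bound from $2n+g-4$ to $2n+3g-O(1)$. In particular, the upper bound $2n+2g-2$ that has been stated for $N_g$ is false. We also show that the thrackle genus of $K_{r,s}$ is $rs/4+O(r+s)$.
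\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and $n$ and $m$ stand for their numbers of vertices and edges. We write $S_g$ and $N_g$ for the closed orientable and nonorientable surfaces of genus $g$, and $\#$ for the connected sum. The \emph{Euler genus} of a closed surface $M$ is $2-\chi(M)$.

A drawing of a graph on a surface is a \emph{thrackle} if any two nonadjacent edges meet exactly once, at a crossing, and any two adjacent edges meet only at their common end. Conway's conjecture asserts that $m\le n$ for every thrackle on the plane. The bound $m\le 2n-3$ of Lov\'asz, Pach, and Szegedy~\cite{LPS} has been lowered many times. Recent preprints give $4n/3$~\cite{Simon} and, with computer assistance, $5n/4$~\cite{Fil}.

\subsection{Thrackles on surfaces of positive genus}

Cairns and Nikolayevsky~\cite{CN00} conjectured that $m\le n+2g$ for thrackles on $S_g$. This was refuted by Hern\'andez-V\'elez, Kyn\v{c}l, and Salazar, whose constructions are, to our knowledge, the best available.

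\begin{theorem}[{\cite[Theorems 3 and 4]{HKS}}]\label{thm:hks}
For every $g\ge1$, arbitrarily large connected graphs with $m=2n+2g-8$ can be thrackled on $S_g$, and arbitrarily large connected graphs with $m=2n+g-4$ can be thrackled on $N_g$.
\end{theorem}

In the opposite direction, Cairns and Nikolayevsky proved the following.

\begin{theorem}[{\cite[Corollary 1]{CN09}}]\label{thm:cn}
Every connected graph thrackled on $S_g$ satisfies $m\le 2n+4g-2$.
\end{theorem}

Call $m-2n$ the \emph{excess} of a graph. The two theorems determine the largest excess of a connected thrackle on $S_g$ only up to a factor of about two.

\subsection{Our results}

Our main result is that Theorem~\ref{thm:cn} is sharp up to an additive constant that depends on neither $n$ nor $g$.

\begin{theorem}\label{thm:or}
For every $g\ge1$, arbitrarily large connected graphs with $m\ge 2n+4g-25000$ can be thrackled on $S_g$.
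\end{theorem}

We have not tried to optimize the constant. A simpler construction beats the bound $2n+2g-8$ for every $g\ge107$ (Corollary~\ref{cor:small}). For smaller orientable genus we claim no improvement.

On nonorientable surfaces we triple the coefficient of $g$ in Theorem~\ref{thm:hks}.

\begin{theorem}\label{thm:non}
For every $g\ge1$, arbitrarily large connected graphs with $m\ge 2n+3g-195$ can be thrackled on $N_g$.
\end{theorem}

For $g\ge194$ this contradicts the bound $m\le 2n+2g-2$ stated for $N_g$ in~\cite[Theorem 5]{HKS}. In Section~\ref{sec:upper} we locate the problem in a result quoted in that paper, and give a counterexample to it that is independent of our constructions. Theorem~\ref{thm:cn} is not affected. For $N_g$, the method of Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}~\cite{PSS} still gives the following.

\begin{theorem}\label{thm:upper}
Every graph with $n\ge3$ vertices thrackled on $N_g$ satisfies $m\le 3n+3g-3$.
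\end{theorem}

Thus in the nonorientable case the two bounds agree in the coefficient of $g$, but not in the coefficient of $n$.

In~\cite{HKS} the excess is increased by cloning a star, which gains two edges per handle. We start instead from an $N$-sheeted cyclic cover of a fixed embedded graph. Its edges fall into a bounded number of classes, and we create all the required crossings by moving whole classes at once, at a cost in genus that does not depend on $N$.

Section~\ref{sec:tools} sets up the tools. Theorem~\ref{thm:non} is their most direct application, and is proved in Section~\ref{sec:non}. Keeping the surface orientable takes a further idea, given in Section~\ref{sec:or}. In Section~\ref{sec:final} we determine the thrackle genus of complete bipartite graphs asymptotically.

\section{Joining, sorting, and splitting}\label{sec:tools}

\subsection{Joining two thrackles}

To make our graphs arbitrarily large we use two families from~\cite{HKS}, the first of which consists of the odd wheels.

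\begin{lemma}[{\cite[Lemmas 6 and 8]{HKS}}]\label{lem:hks}
Arbitrarily large connected graphs of excess $-2$ can be thrackled on $N_1$, and arbitrarily large connected graphs of excess $-5$ can be thrackled on $S_1$.
\end{lemma}

We attach them with the next lemma. Its proof uses the familiar device of running alongside an edge, as in~\cite[Section 4]{CN00}.

\begin{lemma}[Joining]\label{lem:join}
For $i=1,2$, let $G_i$ be thrackled on $M_i$ and let $u_i$ be a nonisolated vertex of $G_i$. The graph obtained from their disjoint union by identifying $u_1$ with $u_2$ can be thrackled on $M_1\#M_2\#S_1$. Its excess is the sum of the two excesses plus $2$.
\end{lemma}

\begin{proof}
Pick an edge $u_is$. Draw an arc that starts at $u_i$, runs alongside this edge, and then turns around $s$, crossing the other edges at $s$. It crosses each edge not incident with $u_i$ exactly once, and crosses no other edge. A thin neighbourhood of this arc is a disk $D_i$. It contains one chord from each edge not incident with $u_i$, these chords are parallel, and a star centred at $u_i$ lies on one side of them all.

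On a torus draw a narrow strip of parallel meridians, one for each chord of $D_1$, and a narrow strip of parallel longitudes, one for each chord of $D_2$. Put a vertex $u$ in the disk left by the two strips. Remove a thin disk that cuts once across the first strip and misses the second. Glue in $M_1$ minus the interior of $D_1$, so that each cut meridian replaces a chord. The edges at $u_1$ arrive in the face containing $u$, and we extend them to $u$. Do the same with the second strip and $M_2$. An edge of $G_1$ and an edge of $G_2$ now cross once if neither is incident with $u$.

It remains to make the edges at $u_1$ cross the longitudes, and those at $u_2$ cross the meridians. For this, reroute the edges at $u_1$: before going to $u$, they run beside the first strip, parallel to one another, until they have crossed the second strip once. Likewise the edges at $u_2$ run beside the second strip until they have crossed the first. Each of the two gluings may be turned by a half-turn, so we may choose on which side of its strip each family runs. Near the square where the strips meet, let the first family run upwards on the right of the square, and the second run rightwards above the square. Both stop at $u$, placed just beyond the upper right corner, and so they do not cross each other. The drawing is now a thrackle. The identification removes one vertex, which gives the excess.
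\end{proof}

\subsection{Ports, sorts, and bands}

We build our drawings on surfaces with boundary. At intermediate stages an edge consists of several arcs, its \emph{strands}, each labelled with the name of the edge. A \emph{port} is a directed interval of the boundary. Its \emph{word} lists, in order, the labels of the strands that end on it. No letter will occur twice in a word. On an oriented surface a port is \emph{positive} if it follows the boundary orientation, and \emph{negative} otherwise. Note that two opposite sides of a rectangle, directed in parallel, have opposite signs.

We use three operations. Triple crossings are removed by small perturbations.

\smallskip\noindent\emph{Sorting.}
Suppose that the letters of a port are coloured, and that the colours are linearly ordered. To \emph{sort the port upwards}, glue one side of a rectangle to it. On the opposite side list the same letters by increasing colour, keeping their order within each colour, and join equal letters by straight segments. That side is then divided into one port for each colour. The new ports have the sign of the old one, and the topology of the surface is unchanged. Sorting \emph{downwards} is the same with decreasing colours. Letters of the same colour do not cross in a sort.

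\smallskip\noindent\emph{Bands.}
Two ports with the same word can be joined by a \emph{band}: a rectangle glued to them along two opposite sides, in which equal letters are joined by straight segments. In a \emph{straight} band the ports are directed in parallel, and no strands cross. In a \emph{reversing} band they are directed oppositely, and every two strands cross once. A band lowers the Euler characteristic by $1$. A straight band respects the orientation if its ports have opposite signs, and a reversing band does so if they have the same sign.

\smallskip\noindent\emph{Plumbing.}
Given two bands, choose in each a short crossing-free rectangle that spans its width. Identify the two rectangles by a quarter turn, respecting the orientation if there is one. Every strand of one band then crosses every strand of the other once, and the Euler characteristic drops by $1$. A band may be plumbed many times, along disjoint rectangles.

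\smallskip
Sorts will be used in pairs.

\begin{lemma}[Two sorts]\label{lem:sort}
Let $x,z$ be letters of two words $W,W'$, and suppose that in both words $x$ has a lower colour than $z$. Sort $W$ upwards and $W'$ downwards.
\begin{enumerate}
\item If $x,z$ occur in the same order in $W$ and $W'$, they cross exactly once in the two sorts together.
\item If $x$ precedes $z$ in $W$ and follows it in $W'$, they cross in neither sort.
\end{enumerate}
\end{lemma}

\begin{proof}
They cross in the first sort if and only if $z$ precedes $x$ in $W$, and in the second if and only if $x$ precedes $z$ in $W'$.
\end{proof}

\subsection{Cyclic covers}

The next construction is standard in the theory of voltage graphs; see~\cite{GT}. Let $K$ be a graph embedded on a closed connected oriented surface $S$. Give each vertex $v$ a sign $\sigma(v)=\pm1$, with $\sum_v\sigma(v)=0$. Obtain $S^\circ$ by removing a small open disk around each vertex. Direct the boundary circle around $v$ along the boundary orientation if $\sigma(v)=1$, and against it otherwise.

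\begin{lemma}\label{lem:cover}
For every $N\ge1$ there is a connected oriented $N$-sheeted cover $F$ of $S^\circ$, with $\chi(F)=N(\chi(S)-|V(K)|)$, such that:
\begin{enumerate}
\item over the circle around each vertex $v$ lies a single directed circle $C_v$, which winds $N$ times around it;
\item for each edge $uv$ of $K$, the circles $C_u$ and $C_v$ meet its $N$ lifts in the same cyclic order.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary circles, with the boundary orientation, span a direct summand of $H_1(S^\circ;\ZZ)$, subject only to the relation that their sum is zero. Since $\sum_v\sigma(v)=0$, some homomorphism $H_1(S^\circ;\ZZ)\to\ZZ_N$ takes the value $1$ on every directed circle. Let $F$ be the associated regular cover, and let $\tau$ be the deck transformation corresponding to $1$. One turn around any directed circle lifts to a path from a point to its image under $\tau$. This gives (1). It also shows that both $C_u$ and $C_v$ meet the lifts of $uv$ in the order $\ell,\tau\ell,\tau^2\ell,\dots$.
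\end{proof}

We will draw strands along the lifts. By \emph{opening} $C_v$ at a point between two strands we regard it as a port, whose sign is $\sigma(v)$. Its word consists of $N$ consecutive \emph{periods}, each of which involves one lift of each edge at $v$.

\subsection{Splitting a port}

The next lemma creates the vertices. The $4$-cycles that it produces in our applications are modelled on those of the two families in Lemma~\ref{lem:hks}.

\begin{lemma}[Splitting]\label{lem:split}
Let $\Pi$ be a port with word
\[
W=\prod_{j=1}^N e_j\,y_j\,X^1_j\cdots X^t_j\,y'_j\,e'_j,
\]
where $e_j,y_j,y'_j,e'_j$ are letters and the $X^h_j$ are words. Put $X^h=X^h_1\cdots X^h_N$. The surface and the drawing can be extended at $\Pi$, lowering the Euler characteristic by $2$, so that the following hold.
\begin{enumerate}
\item There are new vertices $a,v_1,\dots,v_N$. The strands $y_j,y'_j$ are continued to $a$, and $e_j,e'_j$ are continued to $v_j$.
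\item For each $h$ there are two new ports with word $X^h$. The strands of $X^h$ at $\Pi$ are continued to the \emph{outer} port. From the \emph{inner} port, new strands with the labels in $X^h_j$ run to $v_j$.
\item In the added part, every two letters of $W$ cross exactly once, except for these pairs, which do not cross: two letters ending at the same new vertex; two letters of the same $X^h$; and the pairs $\{e_j,y_j\}$ and $\{e'_j,y'_j\}$.
\item An orientation of the surface extends to the added part, and then all inner and outer ports have the sign of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the colours $E<Y<X^1<\dots<X^t<E'$, where $E=\{e_j\}_j$, $E'=\{e'_j\}_j$ and $Y=\{y_j,y'_j\}_j$. Sort $\Pi$ upwards. Take a new rectangle $R$ whose left side is a port $\Pi'$ with word
\[
W'=\prod_{j=1}^N y_j\,e'_j\,X^t_j\cdots X^1_j\,e_j\,y'_j.
\]
The letters of $Y$ run horizontally across $R$ to a port on its right side. The letters between $y_j$ and $y'_j$ run, without crossings, to a vertex $v_j$ in $R$. Sort $\Pi'$ downwards, and let the strands at the resulting port of colour $Y$ converge to a vertex $a$.

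Join the two ports of colour $E$ by a reversing band, and do the same for $E'$. Join the port of colour $Y$ obtained from $\Pi$ to the right side of $R$ by a straight band. The outer and inner ports are those of colours $X^h$ obtained from $\Pi$ and $\Pi'$, respectively. We have added one disk and three bands, so the Euler characteristic drops by $2$, and (1) and (2) hold.

For (4), orient $R$ so that $\Pi'$ has the sign of $\Pi$. The right side of $R$ then has the opposite sign, and all three bands respect the orientation.

We check (3). Two letters of the same colour cross once if this colour is $E$ or $E'$, and do not cross otherwise. Two letters of different colours occur in the same order in $W$ and $W'$, unless they both end at the same $v_j$ or form a pair $\{e_j,y_j\}$ or $\{e'_j,y'_j\}$. In each of these exceptional cases the letter of lower colour comes first in $W$ and last in $W'$. Now apply Lemma~\ref{lem:sort}.
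\end{proof}

We call $\{v_1,\dots,v_N\}$ the \emph{row} created by the splitting.

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}

The theorem reduces to the following statement.

\begin{lemma}\label{lem:non}
For every $N\ge1$, some connected graph with $6N+6$ vertices and $24N$ edges can be thrackled on a closed surface of Euler genus at most $4N+55$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:non}, assuming Lemma~\ref{lem:non}]
Unused crosscaps can always be added to a surface. If $g\le61$, the first family in Lemma~\ref{lem:hks} therefore suffices. Otherwise let $N=\lfloor(g-58)/4\rfloor\ge1$, and use Lemma~\ref{lem:join} to join the graph of Lemma~\ref{lem:non} to any member of that family. The resulting surface is nonorientable, of genus at most $4N+58\le g$. Since $4N\ge g-61$, the excess is
\[
(12N-12)-2+2\ge 3g-195.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:non}]
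Let $K$ be the octahedron on the sphere, and orient each of its three equatorial $4$-cycles cyclically. Every vertex then has two outgoing edges, and they are consecutive around it. Give three vertices each sign, and let $F$ be the cover from Lemma~\ref{lem:cover}, so that $\chi(F)=-4N$. Draw two parallel strands along every lift of every edge. These $24N$ strands will belong to $24N$ different edges.

For each vertex $w$ of $K$, open $C_w$ between two consecutive lifts of outgoing edges. Its word has the form
\[
\prod_{j=1}^N e_j\,y_j\,X^1_j\,X^2_j\,y'_j\,e'_j,
\]
where $e_jy_j$ and $y'_je'_j$ lie over the outgoing edges, and the two-letter words $X^1_j,X^2_j$ lie over the incoming edges. Apply Lemma~\ref{lem:split}, creating a vertex $a_w$ and a row $V_w$. For $h=1,2$, join the inner and outer ports of $X^h$ by a straight band.

Every strand has now become a complete edge. The edges over a directed edge $wz$ form a perfect matching between $V_w$ and $V_z$, together with a star joining $a_w$ to all of $V_z$. Two of them have the same end in $V_z$ exactly when they run along the same lift. Hence the graph is simple and connected, and it has $6N+6$ vertices.

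Consider two edges of this graph. Suppose first that they lie over the same edge $wz$. They do not cross in the splitting at $z$, where they belong to the same $X^h$. By Lemma~\ref{lem:split}(3), in the splitting at $w$ they cross once if they are nonadjacent, and not at all otherwise.

Suppose next that they lie over distinct edges of $K$ with a common vertex $w$. They can share an end only in $V_w\cup\{a_w\}$, and can cross only in the splitting at $w$. Again Lemma~\ref{lem:split}(3) gives the right number of crossings.

Finally, edges over disjoint edges of $K$ are nonadjacent and do not yet cross. For each edge $wz$ of $K$, one of the straight bands at $z$ carries precisely the edges over $wz$. Plumb the corresponding bands for each of the $30$ pairs of disjoint edges of $K$. The drawing is now a thrackle.

The surface is connected, and its Euler characteristic is $-4N-6\cdot2-12-30=-4N-54$. Capping its nonempty boundary with disks gives a closed surface of Euler genus at most $4N+55$.
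\end{proof}

\section{Proof of Theorem~\ref{thm:or}}\label{sec:or}

Here the role of Lemma~\ref{lem:non} is played by the next statement.

\begin{lemma}\label{lem:or}
For every $N\ge1$, some connected graph with $26N+52$ vertices and $208N$ edges can be thrackled on an orientable surface of genus at most $39N+6175$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:or}, assuming Lemma~\ref{lem:or}]
Unused handles can always be added, so for $g\le6215$ the second family in Lemma~\ref{lem:hks} suffices. Otherwise let $N=\lfloor(g-6177)/39\rfloor\ge1$, and use Lemma~\ref{lem:join} to join the graph of Lemma~\ref{lem:or} to any member of that family. The resulting surface is orientable, of genus at most $39N+6177\le g$. Since $39N\ge g-6215$, the excess is
\[
(156N-104)-5+2\ge 4g-24967.\qedhere
\]
\end{proof}

Orientability was lost in Section~\ref{sec:non} when we joined an inner port to an outer port of the same sign. A reversing band would not help, as it would make adjacent edges cross. Instead we attach the inner and outer ports, both negative, to two different positive circles. The edges concerned then make a detour through the cover.

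\begin{proof}[Proof of Lemma~\ref{lem:or}]
\emph{The base graph.}
Start with the triangulation of the torus with vertex set $\ZZ_{13}$ and faces $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$, for $i\in\ZZ_{13}$. It is the quotient of the triangular lattice $\ZZ^2$ by the kernel of $(x,y)\mapsto x+2y \bmod 13$. Modify it in two ways.
\begin{itemize}
\item In each of the $26$ faces put a \emph{face vertex}, joined to the three corners by \emph{radial} edges.
\item For each $i$, replace the edge $\{i+4,i+7\}$ by a wheel drawn in a thin neighbourhood of that edge. This \emph{wheel $i$} has a new centre $c_i$ and the rim $(i+4,\,w_i,\,i+7,\,w'_i)$, where $w_i,w'_i$ are also new.
\end{itemize}
The resulting graph $K$ has $13+26+39=78$ vertices. Make all $i$ and $c_i$ positive, all $w_i$ and $w'_i$ negative, and give $13$ face vertices each sign. Let $F$ be the cover from Lemma~\ref{lem:cover}, so that $\chi(F)=-78N$. We choose the names $w_i,w'_i$ so that $C_{c_i}$ meets the spokes in the cyclic order $i+4,\,w_i,\,i+7,\,w'_i$.

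\smallskip\noindent\emph{The edges.}
The edges of our graph form $156$ \emph{classes}.
\begin{itemize}
\item Each of the $78$ radial edges gives a \emph{radial class} of $N$ edges, one along each lift.
\item Each of the $52$ rim edges gives a \emph{rim class} of $2N$ edges, two along each lift.
\item For each $i$ there is a class $P_i$ of $N$ edges. Each has one strand along a lift of $\{i,i+1\}$ and one along a lift of the spoke $\{c_i,i+4\}$, every lift being used once.
\item For each $i$ there is a class $Q_i$, defined in the same way from $\{i,i+2\}$ and $\{c_i,i+7\}$.
\end{itemize}
The pairing of the strands in $P_i$ and $Q_i$ is fixed in Step 2 below. There are $78N+104N+26N=208N$ edges in all. For each face vertex $x$, cap $C_x$ with a disk and let the strands at $C_x$ end at a vertex $x$ in this disk.

The $16$ edges of $K$ at a vertex $i$ carry $16$ different classes. These are $P_i$, $Q_i$, $P_{i-1}$, $Q_{i-2}$, $P_{i-4}$, $Q_{i-7}$, six radial classes, and two rim classes from each of the wheels $i-4$ and $i-7$.

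For each $i\in\ZZ_{13}$ we now perform three steps. The pieces that they add form \emph{station $i$}.

\smallskip\noindent\emph{Step 1.}
Open $C_i$ just before a lift of $\{i,i+1\}$. Its word is
\begin{equation}\label{eq:one}
\prod_{j=1}^N p_j\,A_j\,q_j\,B_j,\qquad A_j=A^1_j\cdots A^\alpha_j,\quad B_j=B^1_j\cdots B^\beta_j.
\end{equation}
Here $p_j\in P_i$, $q_j\in Q_i$, $\alpha+\beta=14$, and each $A^h_j$ or $B^h_j$ consists of the one or two letters along a single lift. Both $A_j$ and $B_j$ contain a letter of a radial class. Colour the letters by class, in the order
\[
P_i<A^1<\dots<A^\alpha<Q_i<B^1<\dots<B^\beta,
\]
and sort upwards. This gives $16$ positive ports. Write $A$ and $B$ for the sets of letters in the words $A_j$ and $B_j$, and put
\[
\bar A_j=A^\alpha_j\cdots A^1_j,\qquad \bar B_j=B^\beta_j\cdots B^1_j.
\]

\smallskip\noindent\emph{Step 2.}
Draw $|A_1|$ parallel strands along each lift of $c_iw_i$, and $|B_1|$ along each lift of $c_iw'_i$. Open $C_{c_i}$ just before a lift of $\{c_i,i+4\}$, and label the strands so that its word is
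\begin{equation}\label{eq:two}
\prod_{j=1}^N p_j\,\bar A_j\,q_j\,\bar B_j.
\end{equation}
Sort downwards with the four colours $P_i<A<Q_i<B$. This gives four positive ports. Join the ports of colour $P_i$ from Steps 1 and 2 by a reversing band, and do the same for $Q_i$.

\smallskip\noindent\emph{Step 3.}
By Lemma~\ref{lem:cover}(2), the circles $C_{c_i}$ and $C_{w_i}$ meet the lifts of $c_iw_i$ in the same cyclic order. They also meet the parallel strands along one lift in the same order. Indeed, the boundary orientation meets these strands in opposite orders at their two ends, and only $C_{w_i}$ is directed against it. Since $w_i$ has degree three, we can open $C_{w_i}$ so that its word is
\[
\prod_{j=1}^N e_j\,y_j\,\bar A_j\,y'_j\,e'_j,
\]
where $e_jy_j$ and $y'_je'_j$ belong to the two rim classes at $w_i$.

Apply Lemma~\ref{lem:split} with $t=1$ and $X^1_j=\bar A_j$. The inner and outer ports are negative, and have the word $\bar A_1\cdots\bar A_N$. Join the inner port to the port of colour $A$ from Step 2 by a straight band. Sort the outer port downwards with the colours $A^1<\dots<A^\alpha$. Join each of the resulting $\alpha$ negative ports to the port of the same colour from Step 1 by a straight band, which we call a \emph{class band}. Then do the same with $B$ and $w'_i$ in place of $A$ and $w_i$.

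\smallskip\noindent\emph{The resulting drawing.}
All ports have been used. Every straight band joins ports of opposite signs, and every reversing band joins ports of the same sign. So the surface is oriented.

An edge of $A_j$ that arrives at $C_i$ passes through a class band to $C_{w_i}$, follows a lift of $c_iw_i$ to $C_{c_i}$, passes to the inner port, and ends at the $j$th vertex of the row created at $w_i$. The same holds for $B_j$ and $w'_i$. Thus the strands with a given label form a single arc. The following table lists the ends of these arcs, and the \emph{support} of each class, that is, the set of stations that it visits.
\[
\begin{array}{l|l|l}
\text{class}&\text{support}&\text{ends}\\\hline
\text{radial, at } i&\{i\}&\text{a face vertex and station } i\\
P_i&\{i,i+1,i+4\}&\text{stations } i+1 \text{ and } i+4\\
Q_i&\{i,i+2,i+7\}&\text{stations } i+2 \text{ and } i+7\\
\text{rim of wheel } i,\text{ at } i+4&\{i,i+4\}&\text{stations } i \text{ and } i+4\\
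\text{rim of wheel } i,\text{ at } i+7&\{i,i+7\}&\text{stations } i \text{ and } i+7
\end{array}
\]
All crossings lie in sorts and bands, and no letter occurs twice in any of these. Hence the arcs are simple.

\smallskip\noindent\emph{Two edges of the same class.}
A radial class is a star. It has one colour in every sort and uses only straight bands, so it has no crossings. The classes $P_i$ and $Q_i$ are matchings. Each has one colour in every sort and uses exactly one reversing band, so any two of its edges cross once.

Two edges of a rim class of wheel $i$ can cross only in the splitting at station $i$. They are adjacent exactly when they run along the same lift of the rim edge, or both end at the vertex $a$ of that splitting. By Lemma~\ref{lem:split}(3), they cross once if they are nonadjacent, and not at all otherwise.

\smallskip\noindent\emph{Two edges of different classes.}
Say that two different classes \emph{meet at $i$} if they occur together in the word of $C_i$, of $C_{w_i}$, or of $C_{w'_i}$. If they do not meet at $i$, their edges have neither crossings nor common ends at station $i$.

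\smallskip\noindent\emph{Claim 1. Let $x,z$ be edges of two different classes that meet at $i$. If they have a common end at station $i$, they do not cross there. Otherwise they cross there exactly once.}

\smallskip
If one of the classes is a rim class of wheel $i$, this is Lemma~\ref{lem:split}(3). So suppose that both occur in~\eqref{eq:one}.

If $x,z$ lie in two different sets among $P_i,A,Q_i,B$, they have no common end at the station. There they occur together only in the sorts of Steps 1 and 2. They have the same order in~\eqref{eq:one} and~\eqref{eq:two}, so they cross once by Lemma~\ref{lem:sort}.

Otherwise we may assume that $x\in A^h_j$ and $z\in A^l_k$ with $h<l$. They have a common end at the station if and only if $j=k$. They have different colours only in the sort of Step 1 and in the sort of the outer port in Step 3. If $j\ne k$, they have the same order in these two words. If $j=k$, then $x$ precedes $z$ in the first word and follows it in the second. Lemma~\ref{lem:sort} completes the proof of the claim.

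\smallskip\noindent\emph{Claim 2. Two different classes meet at no more than one station.}

\smallskip
The differences of $\{0,1,4\}$ are $\pm1,\pm3,\pm4$, and those of $\{0,2,7\}$ are $\pm2,\pm5,\pm7$. Each nonzero residue modulo $13$ appears once. Hence any two of the $26$ translates of these triples share at most one element.

Every support is contained in such a translate. So if the supports of two classes share two stations, these classes are among $P_i$ and the two rim classes of wheel $i$ at $i+4$, or among $Q_i$ and the two rim classes of wheel $i$ at $i+7$. They then share exactly two stations, one of which is $i$. But of the three words at $C_i$, $C_{w_i}$ and $C_{w'_i}$, each contains just one of the three classes in question. Thus they do not meet at $i$, which proves the claim.

\smallskip
Two radial classes with the same face vertex have disjoint supports. Their edges are pairwise adjacent and do not cross, as required. For any other two classes, all common ends lie in stations. If the classes meet, Claims 1 and 2 show that their edges satisfy the thrackle condition. If they do not meet, their edges are nonadjacent and do not yet cross. Every class has a class band, which carries precisely its edges, and we plumb a class band of one with a class band of the other. After at most $\binom{156}{2}=12090$ plumbings the drawing is a thrackle.

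\smallskip\noindent\emph{The graph.}
There are $26$ face vertices and $26$ splittings, so $n=26+26(N+1)$. The table shows that there are no loops. Two edges of one class share at most one end. The same holds for edges of different classes, by Claim 2 and the remark on radial classes above. So the graph is simple.

Each row is completely joined to some face vertex, and so lies in one component. The two rim edges of wheel $i$ at $i+4$ are separated only by a spoke, so their classes end in the same row of station $i+4$. This row therefore has neighbours in both rows of station $i$. Since $4$ generates $\ZZ_{13}$, all rows lie in one component. Every other vertex has a neighbour in a row, so the graph is connected.

\smallskip\noindent\emph{The genus.}
Apart from its two splittings, each station has $2+2+14=18$ bands. We capped $26$ circles at the start, and we now cap the remaining boundary, which is nonempty. The result is a closed connected orientable surface with Euler characteristic at least
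\[
-78N+26-26\cdot2-13\cdot18-12090+1=-78N-12349.
\]
Its genus is therefore at most $39N+6175$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper} and the earlier bound for $N_g$}\label{sec:upper}

In a \emph{generalized thrackle}, nonadjacent edges cross an odd number of times and adjacent edges cross an even number of times. Call a drawing \emph{even} if every two edges cross an even number of times. We need the weak Hanani--Tutte theorem for surfaces~\cite{PSS}: a graph with an even drawing on a closed surface, orientable or not, embeds on that surface. The idea of adding a crosscap in the next lemma comes from~\cite{CN09,PSS}.

\begin{lemma}\label{lem:toggle}
Let $G$ be a graph and $M$ a closed surface.
\begin{enumerate}
\item If $G$ has a generalized thrackle on $M$, then $G$ embeds on $M\#N_1$.
\item If $G$ embeds on $M$, then $G$ has a generalized thrackle on $M\#N_1$.
\end{enumerate}
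\end{lemma}

\begin{proof}
Given a drawing on $M$, replace a disk disjoint from it by a M\"obius band. From each edge push a thin finger to the boundary of the band, avoiding the vertices and the edge itself. This preserves all crossing parities. Replace the tip of each finger by a simple arc that runs once around the band. Two one-sided closed curves in a M\"obius band cross an odd number of times, so this changes the parity of every pair of edges.

Next reverse the cyclic order of the edges at each vertex, adding one crossing for each adjacent pair. Altogether, exactly the nonadjacent pairs have changed parity. Thus a generalized thrackle becomes an even drawing, which gives (1), and an embedding becomes a generalized thrackle, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:toggle}(1) the graph embeds on $N_{g+1}$. Euler's formula gives $m\le 3n-6+3(g+1)$.
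\end{proof}

The bound $2n+2g-2$ in~\cite{HKS} is derived from a statement quoted there as~\cite[Theorem 4.6]{PSS}. It is used in this form: a graph with a generalized thrackle on $M$ has an embedding on $M\#N_1$ in which all facial walks have even length. This fails for $M=N_1$. By Lemma~\ref{lem:toggle}(2), the icosahedron has a generalized thrackle on $N_1$. It has $12$ vertices and $30$ edges, while a connected graph on $12$ vertices with such an embedding on $N_2$ has at most $24$ edges.

\section{On the thrackle genus of $K_{r,s}$}\label{sec:final}

The \emph{thrackle genus} $\tg(G)$ is the least genus of an orientable surface on which $G$ can be thrackled. For $r,s\ge3$ it is shown in~\cite[Section 5]{HKS} that
\[
\frac{(r-2)(s-2)}4\le\tg(K_{r,s})\le\frac{(r-1)(s-1)}2.
\]

\subsection{An asymptotically tight upper bound}

Rounding $r$ and $s$ up to even numbers in the next theorem gives $\tg(K_{r,s})=rs/4+O(r+s)$.

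\begin{theorem}\label{thm:krs}
If $r,s\ge2$ are even, then $\tg(K_{r,s})\le rs/4+5r/2$.
\end{theorem}

\begin{proof}
Embed $K_{2,r}$ on the sphere, with parts $\{b,b'\}$ and $\{x_1,\dots,x_r\}$. Make $b$ positive and $b'$ negative, and give half of the $x_i$ each sign. Apply Lemma~\ref{lem:cover} with $N=s/2$, so that $\chi(F)=-rs/2$. Draw one strand along each lift. Cap each $C_{x_i}$ with a disk in which its $s$ strands end at a vertex $x_i$.

With a suitable numbering, the words of $C_b$ and $C_{b'}$ are $\prod_j u^1_j\cdots u^r_j$ and $\prod_j z^1_j\cdots z^r_j$, where $u^i_j$ and $z^i_j$ end at $x_i$. Colour each letter by its superscript and sort both words upwards. Take a disk with a negative port with word $\prod_j u^r_j\cdots u^1_j$, let the letters of the $j$th period end at a new vertex in this disk, and sort the port downwards. Do the same for the letters $z^i_j$ with a second disk and a positive port. By Lemma~\ref{lem:sort}, the edges $u^i_j$ satisfy the thrackle condition among themselves, and so do the edges $z^i_j$.

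Put $U^i=u^i_1\cdots u^i_N$ and $Z^i=z^i_1\cdots z^i_N$. Now give all letters $u^i_j$ one colour, and all letters $z^i_j$ a higher colour. Take two separate sorting rectangles, one sorting $U^1Z^1\cdots U^rZ^r$ upwards and the other sorting $Z^1U^1\cdots Z^rU^r$ downwards. By Lemma~\ref{lem:sort}, in these rectangles $u^i_j$ and $z^l_k$ cross once if $i\ne l$, and not at all if $i=l$.

Each of the $2r$ words $U^i,Z^i$ now has one port on $F$ and one of the opposite sign on a disk. It also has two ports of opposite signs on each of the two rectangles. So three straight bands, all respecting the orientation, lead it from $F$ through both rectangles to the disk. This yields a thrackle of $K_{r,s}$. After the boundary is capped, the Euler characteristic is at least $-rs/2+r+4-6r+1$, and the bound follows.
\end{proof}

\begin{corollary}\label{cor:small}
For every $g\ge107$, arbitrarily large connected graphs with
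\[
m\ge 2n+\frac{10g-451}{3}>2n+2g-8
\]
can be thrackled on $S_g$.
\end{corollary}

\begin{proof}
Let $s$ be the largest even integer with $3s+32\le g$, so that $3s\ge g-37$. The graph $K_{12,s}$ has excess $10s-24$, and its thrackle genus is at most $3s+30$. Join it to a member of the second family in Lemma~\ref{lem:hks}. The genus is at most $g$, and the excess is $10s-27\ge(10g-451)/3$.
\end{proof}

\subsection{Two open questions}

On orientable surfaces only the additive constant remains to be found.

\begin{question}
What is the largest excess attained by arbitrarily large connected thrackles on $S_g$? Is it $4g-c$ for a single constant $c$ and all large $g$?
\end{question}

On nonorientable surfaces we do not know whether the excess is bounded, even on $N_1$. By Lemma~\ref{lem:toggle}(2), crossing parities alone cannot show that it is.

\begin{question}
Is there a constant $C$ such that every thrackle on $N_g$ satisfies $m\le 2n+3g+C$?
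\end{question}

\end{document}
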